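\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Sph}{{\mathbb S}^{d-1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Symmetry and symmetry breaking of maximizers\\ for Gagliardo--Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellazzini, Frank and Visciglia proved that the inequality
$\|D^r\varphi\|_{L^q}\leq C\|\varphi\|_{L^2}^{1-\theta}\|D^s\varphi\|_{L^2}^\theta$
on $\R^d$ has maximizers when $0<r/s<\theta<1$. We show that in high dimensions these maximizers undergo a phase transition. None of them is radial if $\theta-r/s\leq a/d^2$. All of them are radial if $\theta-r/s\geq A/d$, where $\theta$ is kept away from $1$ in case $s-r<1$. The same holds for a class of non-monotone dispersion relations of arbitrary order, which includes the biharmonic NLS with mixed dispersion. The proof of symmetry uses neither positivity nor even exponents. It combines a second variation inequality with a frequency localization of zero modes.
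\end{abstract}

\maketitle

\section{Introduction}

A rotation invariant variational problem need not have rotation invariant solutions, and the compactness arguments that produce a solution say nothing about its shape. In this paper we ask whether the optimizers of
\begin{equation}\label{eq:Lambda}
\Lambda=\inf_{v\not\equiv0}\frac{\int_{\R^d}m(|\xi|)\,|\hat v(\xi)|^2\,d\xi}{\|v\|_{L^q}^2},\qquad q>2,
\end{equation}
are radial when the symbol $m$ takes its minimum on a sphere rather than at the origin. A function is called \emph{radial} if it depends only on $|x-x_0|$ for some $x_0\in\R^d$.

The main example is the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|D^r\varphi\|_{L^q}\leq C\,\|\varphi\|_{L^2}^{1-\theta}\,\|D^s\varphi\|_{L^2}^{\theta}
\qquad\forall\varphi\in H^s(\R^d),
\end{equation}
where $D=\sqrt{-\Delta}$ and
\begin{equation}\label{eq:scaling}
0<r<s,\qquad \frac rs<\theta<1,\qquad 2<q<\infty,\qquad \frac d2-\frac dq=\theta s-r .
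\end{equation}
In terms of $v=D^r\varphi$ it is a problem of the form \eqref{eq:Lambda} with $m(\rho)=\rho^{-2r}+\rho^{2(s-r)}$. Bellazzini, Frank and Visciglia \cite[Theorem 2.1]{BFV} proved that the best constant in \eqref{eq:GN} is attained, also with $\|\varphi\|_{L^p}$ in place of $\|\varphi\|_{L^2}$. In Theorem \ref{main} we show that in high dimensions all maximizers are radial, except for $\theta$ in a layer of width $O(1/d)$ next to the endpoint $r/s$ (and, if $s-r<1$, possibly for $\theta$ close to $1$). The first exception is real. In every dimension $d\geq2$ there is a layer of width at least $a/d^2$ in which no maximizer is radial, although \eqref{eq:GN} contains no weight and no length scale.

\bigskip

A second example is the biharmonic equation with mixed dispersion,
\begin{equation}\label{eq:bNLS}
(\Delta+1)^2v+\varepsilon v=|v|^{q-2}v,\qquad\varepsilon>0,
\end{equation}
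whose ground states are the optimizers of \eqref{eq:Lambda} for $m(\rho)=(\rho^2-1)^2+\varepsilon$. Lenzmann and Weth \cite{LW} discovered that they are not radial if $d\geq2$ and $2<q<2(d+1)/(d-1)$ are fixed and $\varepsilon$ is small; see \cite{KR} for numerical results. Our proof of symmetry breaking adapts their comparison of radial functions with Knapp caps to the limit $q\to2$, keeping track of the dimension. The principal new result goes in the opposite direction. For every $\varepsilon>0$ and all large $d$, the ground states of \eqref{eq:bNLS} \emph{are} radial for all but a fraction $O(1/d)$ of the subcritical exponents.

\bigskip

The argument for symmetry has two parts. If an optimizer is not radial, rotating it produces zero modes of the linearized equation. From these we build test functions for which the second variation is an explicit quadratic form, with no trace of the nonlinearity (Lemma \ref{second}). In high dimensions it says, roughly, that $m$ cannot be increasing on average over the spectrum of these zero modes. We then show that every zero mode is concentrated near one particular frequency, at which $m$ is strictly increasing (Lemma \ref{local}). Combining a second variation with a center of mass condition is in the spirit of Hersch \cite{H} and Frank and Lieb \cite{FL}. Summing it over the conformal vector fields of a sphere goes back to Lawson and Simons \cite{LaSi}.

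The usual approaches to symmetry do not apply here. Schwarz symmetrization covers $r=0$ and $s\leq1$ \cite{W,FLS}, and reflection arguments also need a special structure of the symbol \cite{LM}. Fourth order equations can be treated when they factor into a cooperative system \cite{BCDN}, which \eqref{eq:bNLS} does not. The Fourier rearrangement of Lenzmann and Sok \cite{LS} allows any order, but requires an increasing symbol and an even integer $q$. We are not aware of a previously published result on the radial symmetry of the maximizers of \eqref{eq:GN} with $r>0$, or of the ground states of \eqref{eq:bNLS}. For phase transitions caused by weights we refer to \cite{DEL}.

Our results have limits. The symmetry statement has content only for large $d$, and we have not computed how large. We do not locate the transition between the scales $d^{-2}$ and $d^{-1}$. We treat neither uniqueness nor the inequalities of \cite{BFV} with $p\neq2$.

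\section{Main results}

For the Gagliardo--Nirenberg inequality we prove

\begin{thm}[Phase transition for the Gagliardo--Nirenberg inequality]\label{main}
Let $0<r<s$ and $r/s<\theta_1<1$. There are constants $a,A>0$, depending only on $r$, $s$ and $\theta_1$, such that the following holds for all $d\geq2$ and all $\theta,q$ satisfying \eqref{eq:scaling}.
\begin{enumerate}
\item If $\frac rs+\frac Ad\leq\theta\leq\theta_1$, then every maximizer of \eqref{eq:GN} is a constant multiple of a real radial function. If $s-r\geq1$, the restriction $\theta\leq\theta_1$ can be dropped.
\item If $\theta\leq\frac rs+\frac a{d^2}$, then no maximizer of \eqref{eq:GN} is radial.
\end{enumerate}
\end{thm}

This is a special case of two theorems about \eqref{eq:Lambda}. Let $m:(0,\infty)\to(0,\infty)$ be independent of $d$ and put
$$
\ell(t)=\log m(e^t).
$$
We assume that there is a $b>0$ such that
\begin{enumerate}
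\item[(M1)] $\ell$ extends holomorphically to a strip $|\im t|<c$, on which $\ell'$ is bounded;
\item[(M2)] $\rho^{-2b}m(\rho)$ has a positive finite limit as $\rho\to\infty$, and $\ell'(t)\to2b$ as $t\to\infty$;
\item[(M3)] for every $\sigma\in[0,b)$ the equation $\ell'(t)=2\sigma$ has exactly one real solution $t_\sigma$, and $\ell''(t_\sigma)>0$.
\end{enumerate}
Thus $\ell(t)-2\sigma t$ decreases for $t<t_\sigma$ and increases for $t>t_\sigma$. In particular, $m$ has a non-degenerate global minimum at $e^{t_0}$. The infimum in \eqref{eq:Lambda} is taken over the space $\mathcal H\subset H^b(\R^d)$ of complex-valued $v\in L^2(\R^d)$ with
$$
\mathcal E[v]:=\int_{\R^d}m(|\xi|)|\hat v(\xi)|^2\,d\xi<\infty,
$$
and we parametrize the subcritical exponents by
$$
q=\frac{2d}{d-2\sigma},\qquad 0<\sigma<\min\{b,d/2\}.
$$

\begin{thm}[Radial symmetry]\label{symm}
Assume \emph{(M1)--(M3)} and let $0<b_1<b$. There is an $A>0$, depending only on $m$ and $b_1$, such that for $A/d\leq\sigma\leq b_1$ every optimizer of \eqref{eq:Lambda} is a constant multiple of a real radial function. If $b\geq1$, this holds for $A/d\leq\sigma<b$.
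\end{thm}

\begin{thm}[Symmetry breaking]\label{break}
Assume \emph{(M1)--(M3)}. There is an $a>0$, depending only on $m$, such that for $d\geq2$ and $0<\sigma\leq a/d^2$ the infimum $\Lambda_{\rm rad}$ of the quotient in \eqref{eq:Lambda} over radial functions is strictly larger than $\Lambda$.
\end{thm}

To deduce Theorem \ref{main}, take $m(\rho)=\rho^{-2r}+\rho^{2(s-r)}$, $b=s-r$ and $\sigma=\theta s-r$. Then (M1) holds on $|\im t|<\pi/(4s)$. Moreover $\ell''>0$ and $\ell'$ increases from $-2r$ to $2b$, so (M2) and (M3) hold too. The map $\varphi\mapsto v=D^r\varphi$ is a bijection from $H^s$ onto $\mathcal H$, with $\mathcal E[v]=\|\varphi\|_{L^2}^2+\|D^s\varphi\|_{L^2}^2$, and $\varphi$ is real, or radial, if and only if $v$ is. Optimizing over dilations shows that the maximizers of \eqref{eq:GN} correspond to the dilates of the optimizers of \eqref{eq:Lambda}.

\begin{example}
Let $m(\rho)=(\rho^2-1)^2+\varepsilon$. Conditions (M1) and (M2) hold with $b=2$. With $z=e^{2t}$ we have
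$$
m(e^t)\left(\ell'(t)-2\sigma\right)=(4-2\sigma)z^2-4(1-\sigma)z-2\sigma(1+\varepsilon),
$$
which gives (M3). Optimizers exist by \cite[Theorem 1.1]{LW}. Hence, with constants depending on $\varepsilon$, the ground states of \eqref{eq:bNLS} are radial if $d$ is large and $2+A/d^2\leq q<2+8/(d-4)$. They are not radial if $d\geq2$ and $2<q\leq2+a/d^3$.
\end{example}

From now on we assume (M1)--(M3). After a dilation and a multiplication of $m$ by a constant we may assume that
$$
t_0=0,\qquad m\geq m(1)=1 .
$$
The letters $c,C$ denote positive constants which may depend on $m$ and $b_1$, but \emph{never on $d$ or $\sigma$}. By (M1) and Cauchy's estimates, $\ell',\ell'',\ldots$ are bounded on $\R$, and we put $L=\sup_\R|\ell'|$. By (M3), $t_\sigma$ is continuous in $\sigma$. Hence, for $0\leq\sigma\leq b_1$, we have $|t_\sigma|\leq C$, $\ell''(t_\sigma)\geq c$ and
\begin{equation}\label{eq:mu}
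\mu_\sigma(t):=\ell(t)-\ell(t_\sigma)-2\sigma(t-t_\sigma)\geq c\min\{(t-t_\sigma)^2,1\}.
\end{equation}
We write $w=1/m$ and, in integrals over $\xi$, we use $\rho=|\xi|$, $\omega=\xi/|\xi|$ and $t=\log|\xi|$.

The following qualitative facts are proved by standard arguments.

\begin{prop}\label{basic}
Let $d\geq7$. Every optimizer of \eqref{eq:Lambda} is a constant multiple of a real optimizer $v$ with $\|v\|_{L^q}=1$. Such a $v$ is continuous, tends to zero at infinity and satisfies
\begin{equation}\label{eq:EL}
v=w(D)F,\qquad F:=\Lambda|v|^{q-2}v .
\end{equation}
Moreover, $(1+|x|)^3(|v|+|\nabla v|)\in L^2(\R^d)$.
\end{prop}

Given such a $v$, put $W=(q-1)\Lambda|v|^{q-2}$. A \emph{zero mode} is a real function $0\not\equiv\phi\in L^2(\R^d)$ with
\begin{equation}\label{eq:zero}
\phi=w(D)(W\phi).
\end{equation}
Since $w$ and $W$ are bounded, $\phi\in\mathcal H$. For a function $f$ of $t=\log|\xi|$ we write
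$$
\E f=\frac1{\mathcal E[\phi]}\int_{\R^d}f\,m(|\xi|)\,|\hat\phi(\xi)|^2\,d\xi .
$$
Theorem \ref{symm} rests on the next two lemmas.

\begin{lem}[Second variation inequality]\label{second}
Let $d\geq7$. If $v$ is not radial, then there is a zero mode $\phi$ with $\E e^{-2t}<\infty$ and
\begin{equation}\label{eq:second}
\E\left[e^{-2t}\left((d-2)\ell'+(\ell')^2-\ell''\right)\right]\leq0 .
\end{equation}
\end{lem}

The integrand in \eqref{eq:second} is negative near the minimum of $m$, whatever the dimension. To get a contradiction we have to know where the spectrum of $\phi$ lies.

\begin{lem}[Frequency localization of zero modes]\label{local}
\leavevmode
\begin{enumerate}
\item Let $0<b_1<b$. If $d\geq C$ and $1/d\leq\sigma\leq b_1$, then every zero mode satisfies
$$
\E\min\{(t-t_\sigma)^2,1\}\leq C\frac{\sqrt\sigma}{d},\qquad
\left|\E\ell'-2\sigma\right|\leq C\sqrt{\frac\sigma d},\qquad
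\E e^{-6t}\leq C .
$$
\item There are $\gamma>0$ and numbers $d_k$, $k\in\N$, depending only on $m$, such that for $d\geq d_k$ and $b/2\leq\sigma<b$ every zero mode satisfies
$$
\|D^{-2k\sigma}\phi\|_{L^2}^2\leq e^{-k\gamma}\|\phi\|_{L^2}^2 .
$$
\end{enumerate}
\end{lem}

We prove Theorem \ref{symm} in Section \ref{sec:symm} and Theorem \ref{break} in Section \ref{sec:break}. Lemmas \ref{second} and \ref{local} are proved in Sections \ref{sec:second} and \ref{sec:local}, and Proposition \ref{basic} in the appendix.

\section{Radial symmetry of optimizers}\label{sec:symm}

In this section we derive Theorem \ref{symm} from the two lemmas. The assumption $A/d\leq\sigma<b$ forces $d>A/b$, so by increasing $A\geq1$ we may take $d$ as large as we like. Suppose that an optimizer $v$, normalized as in Proposition \ref{basic}, is not radial, and let $\phi$ be the zero mode of Lemma \ref{second}.

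\emph{Case A. $A/d\leq\sigma\leq b_1$.} Put $y=t-t_\sigma$ and $\eta=\E\min\{y^2,1\}$. Since $1/d\leq\sigma/A$, Lemma \ref{local}(1) gives
\begin{equation}\label{eq:three}
\eta\leq C\sigma^{3/2}A^{-1},\qquad|\E\ell'-2\sigma|\leq C\sigma A^{-1/2},\qquad\E e^{-6y}\leq C .
\end{equation}
As $\ell'$ and $\ell''$ are bounded, \eqref{eq:second} implies
\begin{equation}\label{eq:upper}
\E\left[e^{-2y}\ell'\right]\leq\frac Cd\,\E e^{-2y}\leq C\sigma A^{-1}.
\end{equation}
For a lower bound we write
$$
e^{-2y}\ell'=2\sigma e^{-2y}+(\ell'-2\sigma)+(e^{-2y}-1)(\ell'-2\sigma).
$$
If $A$ is large, then $\E e^{-2y}\geq e^{-2}(1-\eta)\geq1/10$. The second term is controlled by \eqref{eq:three}. Since $|\ell'(t)-2\sigma|\leq C\min\{|y|,1\}$, the modulus of the third term is at most
$$
C\min\{y^2,1\}+Ce^{-2y}\mathbf 1_{\{y\leq-1\}} .
$$
By H\"older's inequality and \eqref{eq:three},
$$
\E\left[e^{-2y}\mathbf 1_{\{y\leq-1\}}\right]\leq\left(\E e^{-6y}\right)^{1/3}\eta^{2/3}\leq C\sigma A^{-2/3}.
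$$
Altogether,
$$
\E\left[e^{-2y}\ell'\right]\geq\frac\sigma5-C\sigma A^{-1/2},
$$
which contradicts \eqref{eq:upper} if $A$ is large. This proves the first assertion.

\emph{Case B. $b\geq1$ and $b/2\leq\sigma<b$.} Inequality \eqref{eq:second} says that $\int H(t)|\hat\phi|^2\,d\xi\leq0$, where
$$
H(t)=e^{-2t}m(e^t)\left(\ell'(t)+\frac{\ell'(t)^2-\ell''(t)}{d-2}\right).
$$
Let $\gamma$ be as in Lemma \ref{local}(2) and put $\tau=\gamma/(8b)$. On $[\tau,\infty)$ we have $\ell'\geq c$ by (M2) and (M3), and $e^{-2t}m(e^t)\geq c$ because $b\geq1$. So $H\geq c$ there if $d$ is large. On $(-\infty,\tau]$ we have $|H(t)|\leq Ce^{-(2+L)(t-\tau)}$. Consequently, for every $k\in\N$ with $2kb\geq2+L$,
$$
H(t)\geq c-Ce^{-4k\sigma(t-\tau)}\qquad\text{for all }t\in\R,
$$
with $c$ and $C$ independent of $k$. Since $4\sigma\tau\leq\gamma/2$, Lemma \ref{local}(2) yields
$$
0\geq c-Ce^{4k\sigma\tau-k\gamma}\geq c-Ce^{-k\gamma/2}\qquad\text{for }d\geq d_k .
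$$
We fix $k$ so large that the right side is positive and obtain a contradiction for all large $d$. Together with Case A for $b_1=b/2$, this proves the second assertion.
\qed

\section{Proof of Theorem \ref{break}}\label{sec:break}

We begin with a bound on $\Lambda$ that will be used again in Section \ref{sec:local}. Let $u\in\mathcal H$ be a Schwartz function with $\|u\|_{L^2}=1$. Jensen's inequality gives
$$
\log\|u\|_{L^q}^2\geq\frac{2\sigma}d\int_{\R^d}|u|^2\log|u|^2\,dx .
$$
Gaussians maximize the entropy for given second moments, so the last integral is at least $-\frac12\sum_i\log(2\pi e\|x_iu\|_{L^2}^2)$. Therefore
\begin{equation}\label{eq:entropy}
\log\Lambda\leq\log\mathcal E[u]+\frac\sigma d\sum_{i=1}^d\log\left(2\pi e\,\|\partial_i\hat u\|_{L^2}^2\right).
\end{equation}
We also fix an even, real function $f_0\in C_0^\infty(-1,1)$ with $\|f_0\|_{L^2}=1$.

Now let $\sigma\leq a/d^2$, where $a\leq1$ is small, and put $\delta=\sqrt\sigma\leq1/d$.

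\emph{Step 1. A non-radial trial function.} Let
$$
\hat u(\xi)=\rho^{-d/2}f(t)g(\omega),\qquad f(t)=\delta^{-1/2}f_0(t/\delta),
$$
where $g$ is the positive multiple of $e^{\omega_d/\delta}$ with $\|g\|_{L^2(\Sph)}=1$. Then $\|u\|_{L^2}=1$, and $\log\mathcal E[u]\leq C\delta^2$ because $\ell(t)\leq Ct^2$. Write $\omega=(\omega',\omega_d)$ and let $\nabla_S$ and $\Delta_S$ be the gradient and the Laplacian on the sphere. From $|\nabla_S\omega_d|=|\omega'|$ and $-\Delta_S\omega_d=(d-1)\omega_d$ we get
$$
\frac2\delta\int_{\Sph}|\omega'|^2g^2\,d\omega=\int_{\Sph}\nabla_S\omega_d\cdot\nabla_S(g^2)\,d\omega=(d-1)\int_{\Sph}\omega_d\,g^2\,d\omega\leq d-1 .
$$
Hence
$$
\int_{\Sph}|\nabla_Sg|^2\,d\omega=\delta^{-2}\int_{\Sph}|\omega'|^2g^2\,d\omega\leq\frac{d-1}{2\delta}.
$$
Since
$$
\nabla\hat u=\rho^{-d/2-1}\left(\left(f'-\tfrac d2f\right)g\,\omega+f\,\nabla_Sg\right)
$$
and $\|f'-\frac d2f\|_{L^2}\leq C/\delta$, it follows that $\sum_{i<d}\|\partial_i\hat u\|_{L^2}^2\leq C(d-1)/\delta$ and $\|\partial_d\hat u\|_{L^2}^2\leq C/\delta^2$. The $d-1$ terms of the sum are equal, so \eqref{eq:entropy} gives
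\begin{equation}\label{eq:knapp}
\frac{\log\Lambda}\sigma\leq C+\left(1+\frac1d\right)\log\frac1\delta\leq C+\log d+\left(1+\frac1d\right)\log\frac1{d\delta}.
\end{equation}

\emph{Step 2. Radial functions.} Let $u$ be radial about the origin and write $\hat u=|\Sph|^{-1/2}\rho^{-d/2}f(t)$. Then $\|u\|_{L^2}=\|f\|_{L^2}$ and, with $n=d/2-1$,
\begin{equation}\label{eq:hankel}
u(x)=\int_\R f(t)\,e^{dt/2}\mathcal J(e^tx)\,dt,\qquad\mathcal J(x)=|\Sph|^{-1/2}|x|^{-n}J_n(|x|).
\end{equation}
Put
$$
q_1=2+\frac3{d-1},\qquad\sigma_1=\frac d2-\frac d{q_1}=\frac{3d}{4d+2}\in\left[\frac35,\frac34\right).
$$
We have $|J_n|\leq1$, and $J_n(z)^2\leq\frac2\pi(z^2-n^2)^{-1/2}$ for $z>n$ \cite[\S13.74]{Wa}. Thus $zJ_n(z)^2\leq Cd$ for all $z>0$. Using this for $q_1-2$ of the factors $|J_n|$, we find
$$
\|\mathcal J\|_{L^{q_1}}^{q_1}\leq C\,|\Sph|^{-\frac3{2(d-1)}}\int_0^\infty J_n(z)^2z^{-1/2}\,dz
\leq Cd^{3/4}\,\frac{\Gamma(n+1/4)}{\Gamma(n+3/4)}\leq Cd^{1/4},
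$$
by Stirling's formula and the Weber--Schafheitlin integral \cite[\S13.41]{Wa}. In particular, $\|\mathcal J\|_{L^{q_1}}^2\leq Cd^{1/4}$. The Minkowski and Cauchy--Schwarz inequalities, applied to \eqref{eq:hankel}, give
$$
\|u\|_{L^{q_1}}^2\leq Cd^{1/4}\delta\int_\R e^{2\sigma_1t}\left(1+t^2/\delta^2\right)|f|^2\,dt .
$$
We interpolate with $\|u\|_{L^2}=\|f\|_{L^2}$ by the Stein--Weiss theorem \cite{SW}. With $\vartheta=\sigma/\sigma_1\leq2\sigma$ the result is
\begin{equation}\label{eq:interp}
\|u\|_{L^q}^2\leq\left(Cd^{1/4}\delta\right)^\vartheta\int_\R e^{2\sigma t}\left(1+t^2/\sigma\right)^\vartheta|f|^2\,dt .
\end{equation}

If $a$ is small, then
\begin{equation}\label{eq:weight}
2\sigma t+2\sigma\log\left(1+t^2/\sigma\right)\leq\ell(t)+C\sigma\qquad\text{for all }t\in\R .
\end{equation}
Indeed, the left side is at most $6\sqrt\sigma|t|$. This settles the range $|t|\leq1$, where $\ell(t)\geq ct^2$, and the range $t\geq1$, where $\ell(t)\geq ct$. For $t\leq-1$ the left side is at most $2\sigma\log(2/\sigma)$, while $\ell(t)\geq c$.

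Since $\mathcal E[u]=\int e^{\ell}|f|^2\,dt$, we conclude from \eqref{eq:interp} and \eqref{eq:weight} that
\begin{equation}\label{eq:rad}
\frac{\log\Lambda_{\rm rad}}\sigma\geq-C+\frac1{\sigma_1}\log\frac1{d^{1/4}\delta}\geq-C+\log d+\left(\frac43+\frac2{3d}\right)\log\frac1{d\delta}.
\end{equation}
Subtracting \eqref{eq:knapp} from \eqref{eq:rad} gives
$$
\frac1\sigma\log\frac{\Lambda_{\rm rad}}\Lambda\geq\frac{d-1}{3d}\log\frac1{d\delta}-C\geq\frac1{12}\log\frac1a-C,
$$
which is positive for small $a$.
\qed

\section{A second variation inequality}\label{sec:second}

We use the second variation in a dual form.

\begin{lem}\label{dual}
Let $v$ be as in Proposition \ref{basic}. If $h\in L^2(\R^d)$ is real and $\int Wvh\,dx=0$, then
$$
\left(Wh,w(D)Wh\right)_{L^2}\leq\int_{\R^d}Wh^2\,dx .
$$
\end{lem}

\begin{proof}
Let $g\in\mathcal H$ be real with $\int Fg\,dx=0$. Expanding $\mathcal E[v+\epsilon g]\geq\Lambda\|v+\epsilon g\|_{L^q}^2$ to second order in $\epsilon$ gives $\int Wg^2\,dx\leq\mathcal E[g]$. This applies to $g=w(D)Wh$, because $\int Fg\,dx=\int Wvh\,dx=0$ by \eqref{eq:EL}. Thus
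$$
\left(Wh,w(D)Wh\right)_{L^2}=\mathcal E[g]=\int_{\R^d}Wgh\,dx\leq\mathcal E[g]^{1/2}\left(\int_{\R^d}Wh^2\,dx\right)^{1/2},
$$
and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
After a translation we may assume that $\int x|v|^q\,dx=0$. Let $L_{kj}=x_k\partial_j-x_j\partial_k$ and
$$
\phi_{kj}=L_{kj}v,\qquad\Phi_{kj}=L_{kj}F=W\phi_{kj}.
$$
By Proposition \ref{basic} these functions remain in $L^2$ when multiplied by $(1+|x|)^2$. Since $L_{kj}$ commutes with $w(D)$, equation \eqref{eq:EL} gives $\phi_{kj}=w(D)\Phi_{kj}$. So each $\phi_{kj}$ either vanishes or is a zero mode. They do not all vanish, since $v$ is not radial.

For $j=1,\ldots,d$ we take the test function
$$
h_j=\sum_kx_k\phi_{kj}=X_j\cdot\nabla v,\qquad X_j=|x|^2e_j-x_jx .
$$
As $\dive X_j=-(d-1)x_j$, we have
$$
\int_{\R^d}Wvh_j\,dx=\frac{(q-1)\Lambda}q\int_{\R^d}X_j\cdot\nabla|v|^q\,dx=\frac{(q-1)(d-1)\Lambda}q\int_{\R^d}x_j|v|^q\,dx=0 .
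$$
Hence Lemma \ref{dual} applies. With $G_j=Wh_j=\sum_kx_k\Phi_{kj}$ it gives
\begin{equation}\label{eq:Q}
\mathcal Q:=\sum_j\left(G_j,h_j-w(D)G_j\right)_{L^2}\geq0 .
\end{equation}

We compute $\mathcal Q$ in Fourier space. We have $\hat\Phi_{kj}=\xi_k\partial_j\hat F-\xi_j\partial_k\hat F$. Therefore the vector field $Y$ with components $Y_j=\sum_k\omega_k\hat\Phi_{kj}$ satisfies
$$
\omega\cdot Y=0,\qquad\hat\Phi_{kj}=\omega_kY_j-\omega_jY_k,\qquad|Y|^2=\sum_{k<j}|\hat\Phi_{kj}|^2 .
$$
Moreover $Y\in H^1(\R^d)$, by Hardy's inequality and $\hat\Phi_{kj}\in H^1(\R^d)$. Now
$$
\hat G_j=i\sum_k\partial_k\hat\Phi_{kj}=i\left(\partial_\rho Y_j+\frac{d-2}\rho\,Y_j-\omega_j\dive Y\right)
$$
and
$$
\hat h_j-w\hat G_j=i\sum_k\left(\partial_k(w\hat\Phi_{kj})-w\,\partial_k\hat\Phi_{kj}\right)=iw'(\rho)Y_j .
$$
The term with $\dive Y$ does not contribute to $\mathcal Q$, since $\omega\cdot Y=0$. As $\mathcal Q$ is real,
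$$
\mathcal Q=\int_{\R^d}w'\left(\frac12\partial_\rho|Y|^2+\frac{d-2}\rho|Y|^2\right)d\xi
=\frac12\int_{\R^d}\left((d-3)\frac{w'}\rho-w''\right)|Y|^2\,d\xi .
$$
To justify the integration by parts, note that $\rho w'$ and $\rho^2w''$ are bounded. By Hardy's inequality both integrals converge absolutely and are continuous in $Y\in H^1(\R^d)$, and $C_0^\infty(\R^d\setminus\{0\})$ is dense in that space.

Finally, $\rho w'=-\ell'w$ and $\rho^2w''=((\ell')^2-\ell''+\ell')w$, while $w|\hat\Phi_{kj}|^2=m|\hat\phi_{kj}|^2$. Thus
$$
\mathcal Q=-\frac12\sum_{k<j}\int_{\R^d}e^{-2t}\left((d-2)\ell'+(\ell')^2-\ell''\right)m\,|\hat\phi_{kj}|^2\,d\xi .
$$
By \eqref{eq:Q}, at least one of the non-vanishing $\phi_{kj}$ satisfies \eqref{eq:second}. For it, $\E e^{-2t}<\infty$ by Hardy's inequality.
\end{proof}

\section{Frequency localization of zero modes}\label{sec:local}

We recall two known results. The first is Lieb's sharp Sobolev inequality \cite{L}. For $0<\alpha<d/2$,
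\begin{equation}\label{eq:sobolev}
S_\alpha\|u\|_{L^{2d/(d-2\alpha)}}^2\leq\|D^\alpha u\|_{L^2}^2,\qquad
S_\alpha\|D^{-\alpha}u\|_{L^2}^2\leq\|u\|_{L^{2d/(d+2\alpha)}}^2,
\end{equation}
where
$$
S_\alpha=(4\pi)^\alpha\,\frac{\Gamma(d/2+\alpha)}{\Gamma(d/2-\alpha)}\left(\frac{\Gamma(d/2)}{\Gamma(d)}\right)^{2\alpha/d}.
$$
Put $\kappa=\pi ed/2$. By Stirling's formula and $(\log\Gamma)'(x)=\log x+O(1/x)$,
\begin{equation}\label{eq:stirling}
\left|\log S_\alpha-\alpha\log\kappa\right|\leq C_N\,\frac\alpha d\qquad\text{if }0<\alpha\leq N\leq d/4 .
\end{equation}
The second is Cowling's multiplier theorem \cite{Co}; see also \cite{CD}. It holds for every symmetric contraction semigroup, with a constant independent of the semigroup, and we state it for the heat semigroup.

\begin{thm}\label{cowling}
Let $1<p<\infty$ and $\pi|1/p-1/2|<\psi\leq\pi/2$. There is a constant $C_{p,\psi}$, independent of $d$, such that for every bounded holomorphic function $f$ on the sector $|\arg z|<\psi$,
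$$
\|f(-\Delta)\|_{L^p(\R^d)\to L^p(\R^d)}\leq C_{p,\psi}\sup_{|\arg z|<\psi}|f(z)| .
$$
\end{thm}

The proof of Lemma \ref{local} requires two preparations. We first show that in high dimensions the Sobolev inequality determines $\Lambda$ almost exactly.

\begin{lem}\label{trial}
For all $\tau\in\R$ and $0<\delta\leq1$,
$$
\log\left(\Lambda\kappa^{-\sigma}\right)\leq\max_{|t-\tau|\leq\delta}\left(\ell(t)-2\sigma t\right)+C\sigma\left(\delta^2+\frac1{d^2\delta^2}\right).
$$
\end{lem}

\begin{proof}
Call the maximum $M$. Let $\hat u=|\Sph|^{-1/2}\rho^{-d/2}f(t)$ with $f(t)=\delta^{-1/2}f_0((t-\tau)/\delta)$. Since $f_0$ is even,
$$
\mathcal E[u]\leq e^M\int_\R e^{2\sigma t}f^2\,dt\leq e^{M+2\sigma\tau}\cosh(2\sigma\delta)\leq e^{M+2\sigma\tau+C\sigma\delta^2}.
$$
Similarly,
\begin{align*}
\|\nabla\hat u\|_{L^2}^2&=\int_\R e^{-2t}\left(f'-\tfrac d2f\right)^2dt=\int_\R e^{-2t}\left((f')^2+\left(\tfrac{d^2}4-d\right)f^2\right)dt\\
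&\leq e^{-2\tau}\,\frac{d^2}4\left(1+C\delta^2+\frac C{d^2\delta^2}\right).
\end{align*}
We insert these bounds in \eqref{eq:entropy}, where now $\|\partial_i\hat u\|_{L^2}^2=\|\nabla\hat u\|_{L^2}^2/d$ for every $i$.
\end{proof}

Next we control low frequencies by iterating \eqref{eq:zero}.

\begin{lem}\label{iterate}
For every $N>0$ there is a $C_N$, depending only on $m$ and $N$, with the following property. If $d\geq C_N$ and $k\in\N$ satisfies $2k\sigma\leq N$, then every zero mode obeys
$$
\|D^{-2k\sigma}\phi\|_{L^2}\leq\left(e^{C_N/d}\Lambda\kappa^{-\sigma}\right)^k\|\phi\|_{L^2}.
$$
\end{lem}

\begin{proof}
By (M1) and $m\geq1$, the function $z\mapsto w(\sqrt z)$ is bounded and holomorphic on a sector around the positive axis. Theorem \ref{cowling} provides a $p_*\in(1,2)$, depending only on $m$, such that $w(D)$ has norm at most $C$ on $L^{p_*}$. Its norm on $L^2$ is $1$. By the Riesz--Thorin theorem,
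$$
\|w(D)\|_{L^p\to L^p}\leq e^{C(1/p-1/2)}\qquad\text{for }p_*\leq p\leq2 .
$$
Let $1/p_i=1/2+2i\sigma/d$ for $0\leq i\leq k$. Then $1/p_i-1/2\leq N/d$, so $p_i\geq p_*$ if $d$ is large. Since $q/(q-2)=d/(2\sigma)$, we have $\|W\|_{L^{d/(2\sigma)}}=(q-1)\Lambda$. Thus \eqref{eq:zero} and H\"older's inequality give inductively
$$
\|\phi\|_{L^{p_i}}\leq e^{CN/d}(q-1)\Lambda\,\|\phi\|_{L^{p_{i-1}}}\leq e^{C_N/d}\Lambda\,\|\phi\|_{L^{p_{i-1}}}.
$$
To finish, we note that $\|D^{-2k\sigma}\phi\|_{L^2}\leq e^{C_N/d}\kappa^{-k\sigma}\|\phi\|_{L^{p_k}}$ by \eqref{eq:sobolev} and \eqref{eq:stirling}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
We begin with part (1). Let
$$
M_\sigma=\min_{\rho>0}\rho^{-2\sigma}m(\rho)=e^{\ell(t_\sigma)-2\sigma t_\sigma}\leq1 .
$$
We apply Lemma \ref{trial} with $\tau=t_\sigma$ and $\delta^2=\sqrt\sigma/d$. Since $\mu_\sigma(t)\leq C(t-t_\sigma)^2$, this gives
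\begin{equation}\label{eq:Lupper}
\Lambda\kappa^{-\sigma}\leq M_\sigma\,e^{C\sqrt\sigma/d}.
\end{equation}
We also note that $q-2\leq C\sigma/d$ and that, by \eqref{eq:zero} and H\"older's inequality,
\begin{equation}\label{eq:almost}
\mathcal E[\phi]=\int_{\R^d}W\phi^2\,dx\leq(q-1)\Lambda\|\phi\|_{L^q}^2 .
\end{equation}
So in high dimensions a zero mode is itself almost an optimizer.

\emph{Concentration near $t_\sigma$.} We bound the right side of \eqref{eq:almost} by \eqref{eq:sobolev} and use $M_\sigma\rho^{2\sigma}=m\,e^{-\mu_\sigma}$. With \eqref{eq:stirling} and \eqref{eq:Lupper} we obtain
$$
1\leq\frac{(q-1)\Lambda}{S_\sigma M_\sigma}\,\E e^{-\mu_\sigma}\leq e^{C\sqrt\sigma/d}\,\E e^{-\mu_\sigma}.
$$
Thus $\E[1-e^{-\mu_\sigma}]\leq C\sqrt\sigma/d$, and the first estimate follows from \eqref{eq:mu}.

\emph{The mean of $\ell'$.} The definition of $\Lambda$, applied to $\phi(e^\tau\cdot)$, gives
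$$
\Lambda\|\phi\|_{L^q}^2\leq e^{-2\sigma\tau}\int_{\R^d}m(e^\tau|\xi|)|\hat\phi|^2\,d\xi .
$$
We combine this with \eqref{eq:almost}. Since $\ell'$ and $\ell''$ are bounded, we get for $|\tau|\leq1$
$$
1-(q-2)\leq\frac1{q-1}\leq\E e^{\ell(t+\tau)-\ell(t)-2\sigma\tau}\leq1+\tau\left(\E\ell'-2\sigma\right)+C\tau^2 .
$$
The choices $\tau=\pm\sqrt{q-2}$ give the second estimate.

\emph{Low frequencies.} Let $k$ be the smallest integer with $4k\sigma\geq6+L$. Then $2k\sigma\leq N:=3+L/2+2b$, and $k\leq Nd$ because $\sigma\geq1/d$. By \eqref{eq:Lupper} we have $\Lambda\kappa^{-\sigma}\leq e^{C/d}$, so Lemma \ref{iterate} gives
$$
\|D^{-2k\sigma}\phi\|_{L^2}^2\leq e^{Ck/d}\|\phi\|_{L^2}^2\leq C\,\mathcal E[\phi].
$$
Since $m(e^t)\leq e^{L|t|}$, we have $e^{-6t}m(e^t)\leq m(e^t)+e^{-4k\sigma t}$ for all $t$. This gives the third estimate.

For part (2) let $\tau=t_{b/2}$. By (M3), $\tau>0$ and $\ell'<b$ on $[0,\tau)$, so $\gamma:=b\tau-\ell(\tau)>0$. For $\sigma\geq b/2$ we have $\ell(\tau)-2\sigma\tau\leq-\gamma$. Lemma \ref{trial} with $\delta=d^{-1/2}$ therefore yields
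$$
\log\left(\Lambda\kappa^{-\sigma}\right)\leq-\gamma+Cd^{-1/2}.
$$
Given $k$, we apply Lemma \ref{iterate} with $N=2kb$. For all large $d$ we have $e^{C_N/d}\Lambda\kappa^{-\sigma}\leq e^{-\gamma/2}$, and the claim follows.
\end{proof}

\appendix

\section{Proof of Proposition \ref{basic}}

In this appendix constants may depend on all parameters.

\emph{Optimizers are real up to a phase.} This argument is well known; compare \cite{FL,LW}. Let $v=v_1+iv_2$ be an optimizer with $v_1,v_2$ real. Then
$$
\Lambda\|v_1^2+v_2^2\|_{L^{q/2}}\leq\Lambda\|v_1^2\|_{L^{q/2}}+\Lambda\|v_2^2\|_{L^{q/2}}\leq\mathcal E[v_1]+\mathcal E[v_2]=\mathcal E[v],
$$
and equality holds throughout. Since $q>2$, both $v_1^2$ and $v_2^2$ are constant multiples of $|v|^2$. Applying this to $e^{i\pi/4}v$, we see that $v_1v_2$ is one as well. Hence $v^2$ is a constant multiple of $|v|^2$, so $v$ is a constant multiple of a real function.

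Now let $v$ be real with $\|v\|_{L^q}=1$. Its Euler--Lagrange equation is $m\hat v=\hat F$, which is \eqref{eq:EL}.

\emph{Regularity.} By (M1)--(M3) the multiplier $(1+|\xi|^2)^bw(|\xi|)$ satisfies the Mikhlin conditions of all orders. So $w(D)$ maps $L^p$ into the Bessel potential space $H^{2b,p}$ for $1<p<\infty$. If $v\in L^p$ for some $q\leq p<\infty$, then \eqref{eq:EL} gives $v\in H^{2b,p/(q-1)}$, and
$$
\frac{q-1}p-\frac{2b}d\leq\frac1p-\frac{2(b-\sigma)}d .
$$
Thus the Sobolev embedding lowers $1/p$ by a fixed amount at each step. After finitely many steps we find that $v$ is continuous and tends to zero at infinity.

The function $z\mapsto|z|^{q-2}z$ is $C^1$ and is Lipschitz on the range of $v$. So if $v\in H^\alpha$ with $0\leq\alpha\leq1$, then $F\in H^\alpha$ and hence $v\in H^{\alpha+2b}$. Iterating, we obtain $v,F\in H^1$ and $\nabla F=W\nabla v$.

\emph{Decay.} Each of the functions $f=v,\partial_1v,\ldots,\partial_dv$ belongs to $L^2$ and solves an equation $f=w(D)(Uf)$, where $U$ is bounded and tends to zero at infinity. Since $d\geq7$, the weight $(1+|x|)^6$ belongs to the Muckenhoupt class $A_2$. Hence $w(D)$ is bounded on $X=L^2((1+|x|)^6dx)$ \cite{KW}. Write $U=U_1+U_2$, where $U_1$ is bounded with compact support and $\|U_2\|_{L^\infty}$ is so small that $w(D)U_2$ has norm less than $1$ on both $L^2$ and $X$. Then
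$$
f=\sum_{n=0}^\infty\left(w(D)U_2\right)^nw(D)(U_1f),
$$
and the series converges in $X$ because $U_1f\in X$. Thus $f\in X$.
\qed

\end{document}
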